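# Edgeworth expansions for linear rank statistics using characteristic functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Schneller established Edgeworth expansions of first and second order for the null distribution of a general linear rank statistic. He assumed bounds on finite differences of the distribution functions belonging to the underlying matrix and to its submatrices. We give a short Fourier-analytic proof of both theorems which treats all orders at once.

The proof needs the bounds for the full matrix only, as Schneller conjectured, and it shows that one of his two second order conditions is superfluous. For simple linear rank statistics satisfying van Zwet's conditions, it also removes the factors $(\log n)^2$ and $n^{\epsilon}$ from his remainder terms.

## Introduction and summary

For a real $n\times n$ matrix $A=(a_{ij})$ and a uniformly distributed permutation $\pi$ of $\{1,\dots,n\}$, consider

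$$T_A=\sum_{i=1}^n a_{i\pi(i)},$$

and let $F$ be the distribution function of the standardized version of $T_A$. Every linear rank statistic has such a distribution under the null hypothesis, so approximations to $F$ provide critical values for rank tests.

Asymptotic normality goes back to Hoeffding [8], and the Berry–Esséen bound of the right order is due to Bolthausen [4]. Edgeworth expansions were obtained by Bickel and van Zwet [3] and Robinson [9] for two-sample statistics, and by Does [6] for $a_{ij}=e_id_j$ with regular scores.

General matrices were treated by Schneller [12], Theorems 3.1.10 and 3.1.13, using Stein's method. His conditions are modelled on those of Bickel and Robinson [2] for independent summands. They are imposed on every submatrix obtained by cancelling up to 8 (respectively 16) rows and columns. The article [13], consolidated in 2026, proves the first order result and refers to [12] for the second order. Both [12], Remark 3.1.27, and [13], Remark 2.11(b), conjecture that the submatrices are not needed.

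Let $e_{1,A},e_{2,A}$ be Schneller's expansions and $D_A^2,E_A^3$ his moment terms, and let $\omega_m$ be the $m$th modulus of smoothness (see Sections 0 and 1). We prove, with an absolute constant $K$,

$$\|F-e_{1,A}\|\le K\bigl(\omega_2(F,D_A)+D_A^2\bigr),\tag{I}$$

$$\|F-e_{2,A}\|\le K\bigl(\omega_3(F,E_A)+E_A^3\bigr).\tag{II}$$

These inequalities contain both theorems and the conjecture.

The results are formulated in Section 1. Section 2 compares the coefficients of the expansions with cumulants. In Section 3 an induction gives a Gaussian bound for the characteristic functions of the submatrices. The central Section 4 derives a linear differential equation for the characteristic function of $F$ by iterating a single identity. Its coefficients need not be computed, because they can be read off at $t=0$. We solve the equation in Section 5 and return to $F$ in Section 6. Section 7 contains the application to simple linear rank statistics.

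Most of the machinery of [12] is thereby avoided. We use no Stein equation, no truncation of the matrix, no coupling of five permutations through sixteen indices, and no Berry–Esséen theorem, weighted or unweighted. The first order expansion is not needed to prove the second.

Several ideas come from earlier work.

- Differential equations for characteristic functions, with products of small factors in the remainder, were used by Tikhomirov [14].
- The work closest in method is that of Roos [11]. He proved Bolthausen's bound from such an equation and a permanent inequality [10], and he suggested that his method might extend to Edgeworth expansions. Proposition 3.1 is a variant of his bound for submatrices, with a direct proof.
- The doubling of index sets in Section 4 is a simplified form of the constructions in [4] and [12].
- The passage from finite differences to expansions follows the idea of [2], carried out here by the Jackson–Stechkin argument of approximation theory (cf. [5], Chapter 7).

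## 0. Notations and preliminary remarks

**a) Matrices.** Let $\breve a_{ij}$ be obtained from $a_{ij}$ by subtracting its row mean and its column mean and adding the overall mean. Put $\sigma_A^2=(n-1)^{-1}\sum_{i,j}\breve a_{ij}^2$. We assume $n\ge2$ and $\sigma_A>0$, and set $\hat A=(\breve a_{ij}/\sigma_A)$. The standardized version of $T_A$ is $T_{\hat A}$ (cf. [8]).

In Sections 1–6 we may therefore suppose $A=\hat A$. Then

$$\sum_i a_{ij}=\sum_j a_{ij}=0,\qquad \sum_{i,j}a_{ij}^2=n-1,\qquad \mathbb E\,T_A=0,\qquad \mathbb E\,T_A^2=1.\tag{0.1}$$

We define

$$L_p=\frac1n\sum_{i,j}|a_{ij}|^p,\qquad D_A=L_4^{1/2},\qquad E_A=L_5^{1/3}.$$

Hölder's inequality gives $L_3\ge (n-1)^{3/2}n^{-2}$. The weights $a_{ij}^2/n$ have total mass $L_2\le1$, so it also gives the remaining parts of

$$(8n)^{-1/2}\le L_3\le L_p^{1/(p-2)}\le L_q^{1/(q-2)}\qquad\text{for }3\le p\le q.\tag{0.2}$$

For a square submatrix $B$ of $A$, let $T_B$ be the sum of its entries along a uniformly distributed bijection from its rows to its columns. The matrix $B$ is not standardized again, and $T_B=0$ if $B$ is empty. We write $\varphi_B(t)=\mathbb E\,e^{\mathrm itT_B}$ and $\varphi=\varphi_A$. The cumulants of $T_A$ are $\kappa_1=0,\ \kappa_2=1,\ \kappa_3,\dots$

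**b) Functions.** $\Phi$ is the standard normal distribution function. For a function $u$ on $\mathbb R$ let $\|u\|=\sup|u|$ and $\hat u(t)=\int e^{\mathrm itx}u(x)\,dx$. Further,

$$\Delta_y^mu(x)=\sum_{j=0}^m(-1)^{m-j}\binom mj u(x+jy),\qquad \omega_m(u,h)=\sup_{0\le y\le h}\|\Delta_y^mu\|.$$

Note that $\|\Delta^m_{-y}u\|=\|\Delta^m_yu\|$. For $k\in\mathbb N$, the function $\Delta^m_{ky}u$ is a sum of $k^m$ translates of $\Delta^m_yu$. Hence

$$\omega_m(u,\lambda h)\le(1+\lambda)^m\omega_m(u,h)\qquad\text{for }\lambda\ge0.\tag{0.3}$$

For smooth $u$ the mean value theorem gives $\omega_m(u,h)\le h^m\|u^{(m)}\|$.

**c) Constants.** The letters $C$ and $c$ denote positive constants which may change from line to line. In Sections 1–6 they depend at most on the order $m$.

## 1. Definitions and results

The expansions of [12] can be written as

$$e_{1,A}=\Phi-\frac{\lambda_1}{6}\Phi^{(3)},\qquad e_{2,A}=e_{1,A}+\frac{\lambda_2}{24}\Phi^{(4)}+\frac{\lambda_1^2}{72}\Phi^{(6)},\tag{1.1}$$

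where

$$\lambda_1=\frac1n\sum_{i,j}a_{ij}^3,\qquad \lambda_2=L_4+\frac3n-\frac{3P}{n^2},\qquad P=\sum_{i,j,k}\bigl(a_{ij}^2a_{ik}^2+a_{ij}^2a_{kj}^2\bigr).$$

**1.2 Theorem.** *There is an absolute constant $K$ such that (I) and (II) hold for every matrix $A$ with $\sigma_A>0$.*

Schneller's two theorems follow immediately.

**1.3 Corollary.**

a) *Suppose that $|\Delta_y^2F(z)|\le \mathcal C_1(D_A^2+y^2)$ for all $z\in\mathbb R$ and $0\le y\le D_A$. Then*
$$\|F-e_{1,A}\|\le(2K\mathcal C_1+K)\,D_A^2 .$$

b) *Let $p_z$ be the polynomial of degree at most 2 which interpolates $F$ at $z$, $z+E_A$, $z+2E_A$. Suppose that $|F(x)-p_z(x)|\le\mathcal C_2\bigl(E_A^3+(x-z)^3\bigr)$ for all $z\in\mathbb R$ and $z\le x\le z+3E_A$. Then*
$$\|F-e_{2,A}\|\le(224K\mathcal C_2+K)\,E_A^3 .$$

**Proof:** In a) we have $\omega_2(F,D_A)\le2\mathcal C_1D_A^2$. In b), third differences annihilate $p_z$, so for $0\le y\le E_A$

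$$|\Delta_y^3F(z)|=|\Delta_y^3(F-p_z)(z)|\le 8\cdot28\,\mathcal C_2E_A^3 .\qquad\Box$$

It is easiest to prove Theorem 1.2 for an arbitrary order $m\ge2$, with cumulants as coefficients. Take the Taylor polynomial of degree $m-1$ at $\varepsilon=0$ of

$$\varepsilon\mapsto\exp\Bigl(\sum_{r=2}^{m+1}\frac{\kappa_r(\mathrm it)^r}{r!}\,\varepsilon^{r-2}\Bigr),\tag{1.4}$$

and let $\gamma_m(t)$ be its value at $\varepsilon=1$. This is a real linear combination of terms $(\mathrm it)^ke^{-t^2/2}$. Replacing each of them by $(-1)^k\Phi^{(k)}$ gives the usual Edgeworth expansion $G_m$, which satisfies $\int e^{\mathrm itx}\,dG_m(x)=\gamma_m(t)$. In particular, $G_2$ and $G_3$ are the functions (1.1) with $\kappa_3,\kappa_4$ in place of $\lambda_1,\lambda_2$.

**1.5 Theorem.** *Let $m\ge2$ and $h=L_{m+2}^{1/m}$. Then*

$$\|F-G_m\|\le C\bigl(\omega_m(F,h)+h^m\bigr)\qquad\text{and}\qquad \omega_m(F,h)\le C\bigl(\|F-G_m\|+h^m\bigr).$$

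**1.6 Remarks.**

a) The hypotheses of Corollary 1.3 are conditions (3.1.11) and (3.1.14) of [12] for the single matrix $B=\hat A$. Condition (3.1.15) of [12] is not needed.

b) The second inequality of Theorem 1.5 shows that $\omega_m(F,h)=O(h^m)$ is necessary as well as sufficient for a remainder $O(h^m)$.

## 2. The third and fourth cumulant

This section reduces Theorem 1.2 to Theorem 1.5. The following lemma can also be obtained from the exact moment formulas quoted in [12], Section 3.2. We give a direct proof.

**2.1 Lemma.** *We have $|\kappa_3-\lambda_1|\le CL_3/n$ and $|\kappa_4-\lambda_2|\le CL_4/n$.*

**Proof:** For $n\le3$ the left-hand sides are bounded above and the right-hand sides are bounded below. So let $n\ge4$.

Write $(n)_k=n(n-1)\cdots(n-k+1)$ and

$$[p_1,\dots,p_k]=\sum a_{i_1j_1}^{p_1}\cdots a_{i_kj_k}^{p_k},$$

where the sum runs over distinct rows $i_1,\dots,i_k$ and distinct columns $j_1,\dots,j_k$. Expanding the powers of $T_A$ gives

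$$\kappa_3=\frac{[3]}n+\frac{3[2,1]}{(n)_2}+\frac{[1,1,1]}{(n)_3},$$

$$\kappa_4+3=\frac{[4]}n+\frac{4[3,1]+3[2,2]}{(n)_2}+\frac{6[2,1,1]}{(n)_3}+\frac{[1,1,1,1]}{(n)_4}.$$

By (0.1), $\sum_{i\notin R,\,j\notin S}a_{ij}=\sum_{i\in R,\,j\in S}a_{ij}$ for all index sets $R,S$. This rule eliminates a factor with exponent 1. It gives $[p,1]=[p+1]$ and, with sums over $i\ne k$, $j\ne l$,

$$[1,1,1]=\sum a_{ij}a_{kl}(a_{ij}+a_{kl}+a_{il}+a_{kj})=4[3],$$

$$[2,1,1]=\sum a_{ij}^2a_{kl}(a_{ij}+a_{kl}+a_{il}+a_{kj})=[4]+[2,2]-(P-2[4]).$$

The terms containing $a_{il}$ or $a_{kj}$ were evaluated by summing over each index that occurs only once. Hence $\kappa_3=\lambda_1+O([3]/n^2)$, which is the first assertion.

Next, $[2,2]=(n-1)^2-P+[4]$. The Cauchy–Schwarz inequality gives $P\le2n[4]$ and $[4]\ge\frac14$.

In $[1,1,1,1]$ we eliminate the fourth factor. In each of the nine resulting sums, one of the first three factors still shares neither its row nor its column with another factor, and we eliminate it too. This leaves 36 sums over two rows and two columns, each summand being a product of four entries. By the inequality between geometric and arithmetic means, $|[1,1,1,1]|\le36n^2[4]$. Altogether,

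$$\kappa_4+3=\frac{[4]}n+\frac{3(n-1)^2-3P}{(n)_2}+\frac{6(n-1)^2}{(n)_3}+O\Bigl(\frac{[4]}{n^2}\Bigr)=3+\lambda_2+O\Bigl(\frac{L_4}n\Bigr).\qquad\Box$$

Since $|\lambda_1|\le L_3$, we also have $|\kappa_3^2-\lambda_1^2|\le CL_3^2/n$. By (0.2), $1/n\le\min\{3L_3,\,8L_3^2\}$ and $L_3\le D_A\le E_A$. Therefore

$$\|G_2-e_{1,A}\|\le C\frac{L_3}n\le CD_A^2,\qquad \|G_3-e_{2,A}\|\le C\,\frac{L_3+L_3^2+L_4}n\le CE_A^3.\tag{2.2}$$

Thus Theorem 1.2 follows from the cases $m=2$ and $m=3$ of Theorem 1.5.

## 3. The characteristic functions of the submatrices

Only the case $q=3$ of the next result is needed for Theorem 1.5. The other cases are used in Section 7.

**3.1 Proposition.** *Let $2<q\le3$, and let $B$ be obtained from $A$ by cancelling $d\ge0$ rows and $d$ columns. Then*

$$|\varphi_B(t)|\le e^{d/4}\,e^{-t^2/128}\qquad\text{whenever } L_q|t|^{q-2}\le\tfrac1{128}.$$

**Proof:** Fix $t$. For rows $i,j$ and columns $k,l$ put

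$$b_{ijkl}=a_{ik}+a_{jl}-a_{il}-a_{jk},\qquad w_{ijkl}=1-|\cos(tb_{ijkl}/2)|\in[0,1].$$

Note that $w_{ijkl}=0$ if $i=j$ or $k=l$. For a square submatrix $B$ let $H(B)=n^{-3}\sum w_{ijkl}$, summed over all rows $i,j$ and all columns $k,l$ of $B$.

a) We show by induction on the number $\nu$ of rows of $B$ that

$$|\varphi_B(t)|\le e^{-H(B)/16}.\tag{3.2}$$

For $\nu\le1$ we have $H(B)=0$, and there is nothing to prove. For $\nu\ge2$, choose distinct rows $i,j$ and distinct columns $k,l$ of $B$ uniformly at random. Let $B'$ be obtained by cancelling them, and put $w=w_{ijkl}$.

Condition on the event that the bijection defining $T_B$ maps $\{i,j\}$ onto $\{k,l\}$. Then $T_B$ is the sum of $T_{B'}$ and an independent variable whose two equally likely values differ by $b_{ijkl}$. Averaging and using the induction hypothesis, we obtain

$$|\varphi_B(t)|\le\mathbb E\bigl((1-w)|\varphi_{B'}(t)|\bigr)\le e^{-H(B)/16}\,\mathbb E\bigl((1-w)e^{\delta/16}\bigr),$$

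where $\delta=H(B)-H(B')$.

A term of $H(B)$ is lost only if one of its four indices is cancelled. So at most $8\nu^3$ terms are lost, and each term is lost with probability at most $8/\nu$. Consequently

$$0\le\delta\le8,\qquad \mathbb E\,\delta\le\frac{8H(B)}\nu,\qquad\text{while}\qquad \mathbb E\,w=\frac{n^3H(B)}{\nu^2(\nu-1)^2}\ge\frac{H(B)}\nu .$$

Since $e^x\le1+2x$ on $[0,1]$, it follows that

$$\mathbb E\bigl((1-w)e^{\delta/16}\bigr)\le1+\tfrac18\mathbb E\,\delta-\mathbb E\,w\le1 .$$

This proves (3.2).

b) Cancelling $d$ rows and $d$ columns removes at most $4dn^3$ terms from $H(A)$. Hence $H(B)\ge H(A)-4d$.

To bound $H(A)$ from below we use

$$1-|\cos(x/2)|\ge\tfrac14(1-\cos x)\ge\tfrac14\bigl(\tfrac12x^2-|x|^q\bigr).$$

The last step follows from Taylor's theorem for $|x|\le1$ and is trivial for $|x|\ge1$. By (0.1), $\sum b_{ijkl}^2=4n^2(n-1)\ge2n^3$. By convexity, $\sum|b_{ijkl}|^q\le4^qn^3L_q\le 64n^3L_q$. Therefore

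$$H(A)\ge\tfrac14\bigl(t^2-64L_q|t|^q\bigr)\ge t^2/8 ,$$

and the assertion follows from (3.2). $\Box$

## 4. The central step: a differential equation for $\varphi$

A *block* is a set $Q=R\times S$, where $R$ is a set of rows, $S$ is a set of columns, and $|R|=|S|$. We write $\varphi^Q=\varphi_B$, where $B$ is obtained from $A$ by cancelling the rows $R$ and the columns $S$.

To compare $\varphi^Q$ with $\varphi$, we enlarge $Q$ at random. Draw a uniformly distributed permutation $\pi$ and put

$$R'=R\cup\pi^{-1}(S),\qquad S'=\pi(R')=S\cup\pi(R),\qquad Q'=R'\times S'.$$

The block $Q'$ contains $Q$ and has at most twice as many rows. Given $\pi$, draw a uniformly distributed bijection $\rho:R'\setminus R\to S'\setminus S$. Finally, let

$$U=\sum_{i\in R'}a_{i\pi(i)},\qquad V=\sum_{i\in R'\setminus R}a_{i\rho(i)}.$$

**4.1 Lemma.** *For every block $Q$ and every $t\in\mathbb R$,*

$$\varphi^Q(t)=\varphi(t)+\mathbb E\bigl((e^{\mathrm itV}-e^{\mathrm itU})\,\varphi^{Q'}(t)\bigr).$$

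**Proof:** The set $Z=\{(i,\pi(i)):i\in R'\}$ consists of those cells of $\pi$ which lie in a row of $R$ or a column of $S$. Every possible value $Z_0$ of $Z$ meets all these rows and columns. Hence $Z=Z_0$ holds if and only if $\pi$ contains the cells $Z_0$.

Given $Z$ and $\rho$, the rest of $\pi$ is therefore a uniformly distributed bijection between the complements of $R'$ and $S'$. So $W=\sum_{i\notin R'}a_{i\pi(i)}$ has conditional characteristic function $\varphi^{Q'}$. Since $U+W=T_A$, we get

$$\varphi(t)=\mathbb E\bigl(e^{\mathrm itU}\varphi^{Q'}(t)\bigr).$$

On the other hand, $\rho$ and the rest of $\pi$ together form a bijection from the complement of $R$ to the complement of $S$. The construction treats all columns outside $S$ alike, so the distribution of this bijection is invariant under permutations of these columns. It is therefore uniform. The sum along this bijection is $V+W$, so

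$$\varphi^Q(t)=\mathbb E\bigl(e^{\mathrm itV}\varphi^{Q'}(t)\bigr).$$

Subtracting the two identities proves the lemma. $\Box$

From now on $m\ge2$ is fixed. Iterating Lemma 4.1 gives the following result.

**4.2 Proposition.** *We have $\varphi'=g\varphi+r$, where $g$ is infinitely differentiable, $r$ is continuous, and*

a) $|r(t)|\le CL_{m+2}|t|^{m+1}e^{-t^2/128}$ *for* $|t|\le1/(128L_3)$,

b) $\|g^{(l)}\|\le CL_{l+1}$ *for* $1\le l\le m+1$,

c) $g^{(l)}(0)=\mathrm i^{l+1}\kappa_{l+1}$ *for* $0\le l\le m$.

**Proof:** Let $(I,J)$ be a uniformly distributed cell and $Q_0=\{(I,J)\}$. For $k=1,\dots,m+1$, obtain $(Q_k,U_k,V_k)$ by enlarging $Q_{k-1}$ as above, with new random choices at each step. Put

$$X_0=\mathrm in\,a_{IJ}\,e^{\mathrm ita_{IJ}},\qquad X_k=e^{\mathrm itV_k}-e^{\mathrm itU_k}\quad(k\ge1).$$

Conditioning on $\pi(i)=j$ in each term of $\varphi'(t)=\mathrm i\sum_i\mathbb E(a_{i\pi(i)}e^{\mathrm itT_A})$ gives $\varphi'=\mathbb E(X_0\varphi^{Q_0})$. Applying Lemma 4.1 conditionally on the first $k$ steps gives

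$$\mathbb E(X_0\cdots X_k\,\varphi^{Q_k})=\mathbb E(X_0\cdots X_k)\,\varphi+\mathbb E(X_0\cdots X_{k+1}\,\varphi^{Q_{k+1}}).$$

Hence $\varphi'=g\varphi+r$ with

$$g=\sum_{k=0}^m\mathbb E(X_0\cdots X_k),\qquad r=\mathbb E\bigl(X_0\cdots X_{m+1}\,\varphi^{Q_{m+1}}\bigr).$$

All of $|a_{IJ}|$, $|U_k|$, $|V_k|$ are bounded by

$$Y=\sum_{(i,j)\in Q_{m+1}}|a_{ij}|.$$

The block $Q_{m+1}$ has at most $2^{m+1}$ rows, hence at most $M=4^{m+1}$ cells. Its distribution is invariant under relabelling the rows and the columns. So every cell belongs to it with the same probability, which is at most $M/n^2$. Thus for $p\ge1$

$$n\,\mathbb E\,Y^p\le nM^{p-1}\,\mathbb E\sum_{(i,j)\in Q_{m+1}}|a_{ij}|^p\le M^pL_p.\tag{4.3}$$

a) We have $|X_0|\le nY$ and $|X_k|\le2|t|Y$ for $k\ge1$. Now use (4.3) with $p=m+2$, and Proposition 3.1 with $q=3$ and $d\le2^{m+1}$.

b) Multiplying out, $g(t)$ is a sum of fewer than $2^{m+1}$ terms $\pm\mathrm in\,\mathbb E(a_{IJ}e^{\mathrm it\xi})$. Each $\xi$ is real, does not depend on $t$, and satisfies $|\xi|\le(m+1)Y$. Differentiate $l$ times and use (4.3) with $p=l+1$.

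c) By a), $g-(\log\varphi)'=-r/\varphi=O(|t|^{m+1})$ as $t\to0$. Both functions on the left are smooth near $0$. Their derivatives at $0$ therefore agree up to order $m$. $\Box$

## 5. Deducing the expansion of $\varphi$

Let $h=L_{m+2}^{1/m}$. By (0.2) we have $L_p\le h^{p-2}$ for $3\le p\le m+2$.

Parts b) and c) of Proposition 4.2 give $|\kappa_p|\le Ch^{p-2}$ for $3\le p\le m+1$. So the coefficients of the expansion $G_m$ are bounded by $C(1+h^{m-1})$, and

$$\|G_m^{(k)}\|\le C(1+h^{m-1})\qquad\text{for }0\le k\le m.\tag{5.1}$$

**5.2 Proposition.** *There is a constant $c_0>0$, depending only on $m$, such that*

$$|\varphi(t)-\gamma_m(t)|\le Ch^m|t|^{m+2}e^{-t^2/128}\qquad\text{for }|t|\le c_0/h .$$

**Proof:** By complex conjugation we may assume $t\ge0$. We know that $g(0)=0$, $g'(0)=-1$ and $\|g''\|\le Ch$. Hence we can choose $c_0\le1/128$ such that

$$\operatorname{Re}g'(s)\le-\tfrac12\qquad\text{and}\qquad\operatorname{Re}g(s)\le-\tfrac s2\qquad\text{for }0\le s\le c_0/h.\tag{5.3}$$

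Fix $t\le c_0/h$ and let $\Gamma(t)=\int_0^tg(s)\,ds$.

a) Solving $\varphi'=g\varphi+r$ with $\varphi(0)=1$ gives

$$\varphi(t)-e^{\Gamma(t)}=\int_0^te^{\Gamma(t)-\Gamma(s)}r(s)\,ds .$$

By (5.3) and Proposition 4.2 a),

$$|\varphi(t)-e^{\Gamma(t)}|\le Ch^m\int_0^te^{-(t^2-s^2)/4}\,s^{m+1}e^{-s^2/128}\,ds\le Ch^mt^{m+2}e^{-t^2/128}.$$

b) We compare $e^{\Gamma(t)}$ with $\gamma_m(t)$ by the classical device of an auxiliary parameter (cf. [1]). For $0\le\varepsilon\le1$ let

$$f(\varepsilon)=t^2\int_0^1(1-s)\,g'(\varepsilon st)\,ds .$$

Then $f(1)=\Gamma(t)$, and $\operatorname{Re}f\le-t^2/4$ by (5.3). Parts c) and b) of Proposition 4.2 give

$$\frac{f^{(l)}(0)}{l!}=\frac{\kappa_{l+2}(\mathrm it)^{l+2}}{(l+2)!}\quad(0\le l\le m-1),\qquad |f^{(l)}(\varepsilon)|\le Ct^2(ht)^l\quad(1\le l\le m).$$

By the first formula, $e^f$ has the same Taylor polynomial of degree $m-1$ as (1.4). Its value at $\varepsilon=1$ is $\gamma_m(t)$.

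The derivative $(e^f)^{(m)}$ equals $e^f$ times a sum of boundedly many products $f^{(l_1)}\cdots f^{(l_k)}$, with all $l_j\ge1$ and $l_1+\dots+l_k=m$. Taylor's theorem therefore yields

$$|e^{\Gamma(t)}-\gamma_m(t)|\le C(ht)^m(t^2+t^{2m})e^{-t^2/4}\le Ch^mt^{m+2}e^{-t^2/128}.$$

Adding the estimates of a) and b) completes the proof. $\Box$

## 6. Transition to the distribution function

**6.1 Lemma.** *Let $u$ be bounded and integrable, and let $\tau>0$. Then*

$$\|u\|\le C\Bigl(\omega_m(u,1/\tau)+\int_{-\tau}^{\tau}|\hat u(t)|\,dt\Bigr).$$

**Proof:** Put $p=2m+2$, and let $\chi$ be the probability density proportional to $(\sin(y/p)/y)^p$. Then $\int(1+|y|)^m\chi(y)\,dy<\infty$. Moreover, $\hat\chi$ vanishes outside $[-1,1]$, being a multiple of the $p$-fold convolution of $1_{[-1/p,\,1/p]}$.

With $v_j(x)=\int u(x+jy/\tau)\chi(y)\,dy$ we have

$$(-1)^mu(x)=\int\Delta^m_{y/\tau}u(x)\,\chi(y)\,dy-\sum_{j=1}^m(-1)^{m-j}\binom mj v_j(x).$$

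By (0.3), the integral is at most $C\omega_m(u,1/\tau)$ in absolute value.

For $j\ge1$ the function $v_j$ is continuous and integrable. Its transform $\hat u(t)\hat\chi(jt/\tau)$ vanishes for $|t|>\tau$. Fourier inversion therefore gives $\|v_j\|\le\frac1{2\pi}\int_{-\tau}^\tau|\hat u(t)|\,dt$. $\Box$

**Proof of Theorem 1.5:** If $h>1$, then $\|F-G_m\|\le Ch^m$ by (5.1), and $\omega_m(F,h)\le2^mh^m$. Both assertions hold in this case.

Let $h\le1$ and $u=F-G_m$. By (5.1), $\omega_m(G_m,h)\le Ch^m$. Hence

$$\omega_m(F,h)\le2^m\|u\|+Ch^m,$$

which is the second assertion.

The function $u$ is bounded and integrable, and integration by parts gives $|\hat u(t)|=|\varphi(t)-\gamma_m(t)|/|t|$. With $\tau=c_0/h$, Proposition 5.2 yields

$$\int_{-\tau}^\tau|\hat u(t)|\,dt\le Ch^m.$$

By (0.3),

$$\omega_m(u,1/\tau)\le C\omega_m(u,h)\le C\bigl(\omega_m(F,h)+h^m\bigr).$$

The first assertion now follows from Lemma 6.1. $\Box$

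This completes the proofs of Theorem 1.2 and Corollary 1.3 as well.

## 7. Application to simple linear rank statistics

Now let $a_{ij}=e_id_j$, and let $\bar e,\bar d$ be the means of the $e_i$ and the $d_j$. The quantities $F$, $\varphi$, $L_p$ refer to $\hat A$.

Van Zwet's conditions require that, for some $\delta>0$, $k,s>2$, $0<k'<k$ and $0<s'<s$,

$$\sum_i|e_i-\bar e|^{k'}\ge\delta n,\qquad\sum_i|e_i-\bar e|^{k}\le n/\delta,\tag{7.1}$$

$$\sum_j|d_j-\bar d|^{s'}\ge\delta n,\qquad\sum_j|d_j-\bar d|^{s}\le n/\delta,\tag{7.2}$$

$$\operatorname{Leb}\Bigl(\bigcup_j\,(d_j-\zeta,\,d_j+\zeta)\Bigr)\ge\delta n\zeta\quad\text{for some }\zeta\ge n^{-3/2}\log n.\tag{7.3}$$

In this section all constants may depend on $\delta,k,k',s,s'$. We use two published results.

The first is due to van Zwet ([15], Theorem 2.1 and Section 3; we use the formulation of [12], Theorem 4.3.1). Under (7.1)–(7.3) there are positive constants $a_1,\dots,a_4$ such that

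$$|\varphi(t)|\le a_1n^{-a_2\log n}\qquad\text{for }a_3\log n\le|t|\le a_4n^{3/2}.\tag{7.4}$$

The second is Esséen's smoothing inequality ([7], Section XVI.3). For $F$ and $G_m$ it states that, for every $\tau>0$,

$$\|F-G_m\|\le\frac1\pi\int_{-\tau}^\tau\frac{|\varphi(t)-\gamma_m(t)|}{|t|}\,dt+\frac{24\|G_m'\|}{\pi\tau}.\tag{7.5}$$

The next theorem is [12], Theorem 4.3.13, without the factors $(\log n)^2$ and $n^\epsilon$.

**7.6 Theorem.** *Under (7.1)–(7.3),*

$$\|F-e_{1,A}\|\le CD_A^2\le C'n^{-1+(4/k-1)^++(4/s-1)^+},$$

$$\|F-e_{2,A}\|\le CE_A^3\le C'n^{-3/2+(5/k-1)^++(5/s-1)^+}.$$

**Proof:** Condition (7.1) gives $\sum_i(e_i-\bar e)^2\ge cn$. This follows from Jensen's inequality if $k'\le2$, and from Hölder's inequality between the exponents $2$ and $k$ otherwise. It also gives $\sum_i|e_i-\bar e|^p\le Cn^{1+(p/k-1)^+}$ for $2\le p\le5$.

The same holds for the $d_j$, with $s$ in place of $k$. Since $\breve a_{ij}=(e_i-\bar e)(d_j-\bar d)$, we get $\sigma_A^2\ge cn$ and

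$$L_p\le Cn^{1-p/2+(p/k-1)^++(p/s-1)^+}\qquad\text{for }2\le p\le5.$$

The cases $p=4$ and $p=5$ give the second inequality in each line of the theorem.

By (2.2) it remains to prove $\|F-G_m\|\le Ch^m$ for $m=2,3$. If $h$ is bounded below by a positive constant, this follows from (5.1). In view of (0.2), we may therefore assume that $h\le1$ and that $n$ is large.

For $q=\min\{k,s,3\}$ we have $L_q\le Cn^{1-q/2}$. Proposition 3.1 thus gives $|\varphi(t)|\le e^{-t^2/128}$ for $|t|\le c\sqrt n$. As $c\sqrt n\ge a_3\log n$ for large $n$, combining this with (7.4) yields

$$|\varphi(t)|+|\gamma_m(t)|\le Ce^{-t^2/128}+a_1n^{-a_2\log n}\qquad\text{for }|t|\le\tau:=a_4n^{3/2}.$$

In (7.5) we use Proposition 5.2 for $|t|\le c_0/h$ and the last bound for $c_0/h<|t|\le\tau$. The result is

$$\|F-G_m\|\le C\bigl(h^m+n^{-a_2\log n}\log n+n^{-3/2}\bigr)\le Ch^m,$$

because $n^{-3/2}\le Ch^3\le Ch^m$ by (0.2). $\Box$

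## References

[1] R. N. Bhattacharya and R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Wiley, 1976.

[2] P. J. Bickel and J. Robinson, Edgeworth expansions and smoothness, *Ann. Probab.* 10 (1982), 500–503.

[3] P. J. Bickel and W. R. van Zwet, Asymptotic expansions for the power of distribution free tests in the two-sample problem, *Ann. Statist.* 6 (1978), 937–1004.

[4] E. Bolthausen, An estimate of the remainder in a combinatorial central limit theorem, *Z. Wahrsch. Verw. Gebiete* 66 (1984), 379–386.

[5] R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.

[6] R. J. M. M. Does, An Edgeworth expansion for simple linear rank statistics under the null-hypothesis, *Ann. Statist.* 11 (1983), 607–624.

[7] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[8] W. Hoeffding, A combinatorial central limit theorem, *Ann. Math. Statist.* 22 (1951), 558–566.

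[9] J. Robinson, An asymptotic expansion for samples from a finite population, *Ann. Statist.* 6 (1978), 1005–1011.

[10] B. Roos, New inequalities for permanents and hafnians and some generalizations, arXiv:1906.06176.

[11] B. Roos, On the accuracy in a combinatorial central limit theorem: the characteristic function method, *Theory Probab. Appl.* 67 (2022); arXiv:2004.11739.

[12] W. Schneller, *Edgeworth Expansions for Linear Rank Statistics Using Stein's Method*, arXiv:2511.12187 (updated translation of a thesis, TU Berlin, 1987).

[13] W. Schneller, Edgeworth expansions for linear rank statistics, *Ann. Statist.* 17 (1989), 1103–1123. Erratum, ibid. (2026), 1649–1653. Consolidated version, arXiv:2607.05284.

[14] A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, *Theory Probab. Appl.* 25 (1980), 790–809.

[15] W. R. van Zwet, On the Edgeworth expansion for the simple linear rank statistic, in *Nonparametric Statistical Inference*, Colloq. Math. Soc. János Bolyai 32, North-Holland, 1982, 889–909.
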